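\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\T}{\mathbf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vc}{V_{\mathrm{cl}}}
\newcommand{\Vo}{V_{\mathrm{op}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The exact decay constant of the return probability\\ on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

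\begin{document}
\maketitle

\begin{abstract}
We study the simple random walk on a supercritical Galton--Watson tree, conditioned to be infinite, in which a vertex may have fewer than two children. We prove that the annealed probability to be at the root at time $2t$ equals $\exp\{-(3(\gamma/2)^{2/3}+o(1))\,t^{1/3}\}$, where $\gamma$ is an explicit integral determined by the offspring generating function. No moment condition is needed. This solves a problem posed by Heydenreich, M\"uller and Terveer, who obtained the exponent $1/3$ for finite mean. We also find the quenched constant, which is larger by the factor $2^{2/3}$ for trees with leaves and by $2^{4/3}$ for trees without leaves. As an application, we identify $\gamma$ as the Lifshits constant of the Laplacian on sparse supercritical Erd\H{o}s--R\'enyi graphs.
\end{abstract}

\section{Introduction and results}

Supercritical Galton--Watson trees are the basic model of a random tree with exponential growth \cite{LP}. With Poisson offspring, they describe a sparse Erd\H{o}s--R\'enyi graph as seen from a typical vertex. The simple random walk on such a tree is transient, but rare regions of the tree can detain it for a long time. These regions govern both the return probability and the bottom of the spectrum of the Laplacian.

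We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Let $\{p_j\}_{j\in\N_0}$ be a probability distribution with generating function and mean
\[
f(s):=\sum_{j\in\N_0}p_js^j,\qquad \lambda:=\sum_{j\in\N_0}jp_j\in\,]1,\infty].
\]
The law of the associated Galton--Watson tree $\T$ with root $o$ is denoted by $G^*$, and its extinction probability by $q<1$. We set $G:=G^*[\,\cdot\mid |\T|=\infty]$ and write $\E^*$ and $\E$ for the two expectations. Vertices are named by Ulam--Harris words. For a set, $|\cdot|$ is its cardinality. For a vertex $x$, we write $|x|$ for its generation and $\T_x$ for the subtree formed by $x$ and its descendants. Under $P_x=P_x^{\T}$, the process $\{X_t\}_{t\in\N_0}$ is the simple random walk on $\T$ started at $x$. The annealed return probability is
\[
R_t:=\E\big[P_o^{\T}[X_{2t}=o]\big],\qquad t\in\N_0.
\]
Table~\ref{tab} lists the known bounds.

\begin{table}[ht]
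\centering
\begin{tabular}{llll}
(a) & $p_0=p_1=0$ & $R_t\le\exp(-ct)$ & \cite{Piau}\\
(b) & $p_0+p_1>0$ & $R_t\ge\exp(-c't^{1/3})$ & \cite{Piau}\\
(c) & $p_0=0$ & $R_t\le\exp(-ct^{1/3})$ & \cite{Piau}\\
(d) & bounded support & $R_t\le\exp(-ct^{1/3})$ & \cite{MS}\\
(e) & $p_j\le C\exp(-cj^k)$ with $k>2$ & $R_t\le\exp(-ct^{1/3-2/(3k)})$ & \cite{MS}\\
(f) & $\lambda<\infty$ & $R_t\le\exp(-ct^{1/3})$ & \cite{HMT}
\end{tabular}
\caption{Earlier bounds on $R_t$. The positive constants depend on the offspring distribution.}
\label{tab}
\end{table}

\begin{remark}
\begin{enumerate}[(i)]
\item Piau \cite{Piau} worked with regeneration times. For trees with leaves, his upper bounds have the exponent $1/6$, or $1/5$ if the support is bounded. M\"uller and Stern \cite{MS} obtained (d) and (e) from a probabilistic version of Vir\'ag's anchored-expansion method \cite{Virag}.
\item The strongest earlier result is (f), due to Heydenreich, M\"uller and Terveer \cite[Thm.~1.1]{HMT}. They state it as an open problem to prove (b) and (f) with asymptotically the same constant \cite[Rem.~1.2(v)]{HMT}.
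\item Quenched upper bounds with exponent $1/3$ follow from \cite{Virag,CP} for bounded support, and from (f) for finite mean. Quenched lower bounds with this exponent appear in Rosenberg's study of the random walk bridge \cite{Ros}. These works do not provide matching constants.
\end{enumerate}
\end{remark}

In this paper we determine the annealed and the quenched constant whenever the decay is subexponential. Suppose that $p_0+p_1>0$ and put
\[
\theta_c:=\ln\sup_{0<s<1}\frac{s}{f(s)}.
\]
For $0\le\theta<\theta_c$, let $h(\theta)$ be the smallest non-negative solution of $h=e^\theta f(h)$. We define
\begin{equation}\label{gamma}
\Lambda(\theta):=\theta+\ln f'\big(h(\theta)\big),\qquad
\gamma:=\int_0^{\theta_c}\sqrt{\frac{-\Lambda(\theta)}{\theta}}\dd\theta .
\end{equation}
Lemma~\ref{app} shows that $\Lambda<0$ and $0<\gamma<\infty$.

\begin{theorem}\label{annealed}
Let $\lambda\in\,]1,\infty]$ and $p_0+p_1>0$. Then
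\[
\lim_{t\to\infty}\frac{\ln R_t}{t^{1/3}}=-3\Big(\frac\gamma2\Big)^{2/3}.
\]
\end{theorem}

\begin{theorem}\label{quenched}
Let $\lambda\in\,]1,\infty]$ and $p_0+p_1>0$. Set $\nu:=1$ if $p_0>0$ and $\nu:=2$ if $p_0=0$. Then, for $G$-almost every $\T$,
\[
\lim_{t\to\infty}\frac{\ln P_o^{\T}[X_{2t}=o]}{t^{1/3}}=-3(\nu\gamma)^{2/3}.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}.

\begin{remark}
\begin{enumerate}[(i)]
\item If $p_0=p_1=0$, the walk has a uniform drift away from the root and both limits are $-\infty$. Since $R_t<1$ for $t\in\N$, it follows in particular that (f) holds for every supercritical offspring distribution. We do not identify the corrections of order $o(t^{1/3})$.
\item If $p_0=0$, then $\gamma=\frac\pi2\ln(1/p_1)$, and the walk is detained in a bare path. If $p_0>0$, then
\begin{equation}\label{gammabounds}
\frac\pi2\,\theta_c\le\gamma\le\frac\pi2\ln\frac1{f'(q)},
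\end{equation}
see Lemma~\ref{app}. As $f'(q)>p_1$, bare paths are no longer optimal. The region that realises $\gamma$ is a path carrying finite trees, whose mean size grows towards the dead end of the path.
\item For the Poisson distribution with mean $\lambda>1$, the substitution $u=\lambda h(\theta)$ gives
\begin{equation}\label{poisson}
\gamma=\int_{\lambda q}^1\bigg(\frac{\ln(1/u)}{\lambda-u+\ln(u/\lambda)}\bigg)^{1/2}\,\frac{1-u}{u}\dd u .
\end{equation}
\end{enumerate}
\end{remark}

Let $\Delta$ be the graph Laplacian, that is, degree operator minus adjacency operator. On the Erd\H{o}s--R\'enyi graph with $n$ vertices and edge probability $\lambda/n$, the averaged empirical eigenvalue distribution of $\Delta$ converges weakly as $n\to\infty$. The limit is
\begin{equation}\label{dos}
\mathcal N_\lambda(\,\cdot\,)=\E^*\big[\langle\one_o,\one_{(\cdot)}(\Delta_{\T})\one_o\rangle\big],
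\end{equation}
where $\T$ has Poisson offspring with mean $\lambda$, see \cite[Sect.~1.2]{HMT}. It is known that $-\ln\mathcal N_\lambda(]0,E])$ is of order $E^{-1/2}$ as $E\downarrow0$. This is proved in \cite{KKM} for $\lambda<1$ and in \cite[Thm.~1.4]{HMT} for $\lambda>1$.

\begin{corollary}\label{lifshits}
Let $\lambda>1$ and let $\gamma$ be given by \eqref{poisson}. Then
\[
\lim_{E\downarrow0}\sqrt E\,\ln\mathcal N_\lambda(]0,E])=-\gamma .
\]
\end{corollary}

Here $\theta_c=\lambda-1-\ln\lambda$. By \eqref{gammabounds}, the constant $\gamma$ therefore differs, at least for large $\lambda$, from the replica prediction $\sqrt{1-\lambda q}\,\ln(1/(\lambda q))$ recorded in \cite[Eq.~(2.11)]{KKM}.

The mechanism behind the theorems is a competition between the probability of a region and its principal eigenvalue, as in the work of Donsker and Varadhan \cite{DV}. A region in which the walk survives with rate $\delta^2/2$ per step occurs at the root with probability about $e^{-\gamma/\delta}$. At other vertices the probability is about $e^{-\nu\gamma/\delta}$, because without leaves such a region has two exits. In a fixed tree, the walk has to find the region and then find its way back, which squares the latter probability.

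As in \cite{Virag,MS,HMT}, we obtain upper bounds by removing a set of bad vertices. The isoperimetric inequalities of those papers lose constant factors. We use instead a truncated Riccati recursion. Such recursions are classical for disordered chains \cite{Dyson,Schmidt} and also serve to count eigenvalues of finite trees \cite{JT}. The main step is Proposition~\ref{tail}, a sharp large-deviation bound for this recursion on a Galton--Watson tree.

\begin{assumption}
From now on, $\lambda\in\,]1,\infty]$ and $p_0+p_1>0$.
\end{assumption}

\section{Riccati labels and events of bad trees}

We use the following facts from Lemma~\ref{app}. If $\T^{(1)},\T^{(2)},\dots$ are independent trees with law $G^*$ and
\begin{equation}\label{wm}
w_m:=\sum_{k\in\N}kp_k\,\mathrm{Prob}\big[1+|\T^{(1)}|+\dots+|\T^{(k-1)}|=m\big],\qquad m\in\N,
\end{equation}
then, for $0\le\theta<\theta_c$,
\begin{equation}\label{laplace}
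h(\theta)=\E^*\big[e^{\theta|\T|};|\T|<\infty\big]<1,\qquad e^{\Lambda(\theta)}=\sum_{m\in\N}w_me^{\theta m}.
\end{equation}
Moreover, with $\Lambda(\theta_c):=0$, there is an even continuous function $\Theta\colon\R\to\,]0,\theta_c]$, strictly decreasing to $0$ on $[0,\infty[$, such that
\begin{equation}\label{HJ}
\Lambda\big(\Theta(z)\big)+\Theta(z)z^2=0,\qquad\int_0^\infty\Theta(z)\dd z=\gamma .
\end{equation}

\begin{definition}
Let $K\ge1$, $\delta>0$, $N\in\N_0$ and $\psi(z):=z+\delta z^2$. We assign \emph{labels} $\zeta(x)\in[-K,K]$ to the vertices with $|x|\le N$, working towards the root. If $|x|=N$, then $\zeta(x):=-K$. If $|x|<N$, then
\begin{equation}\label{recursion}
\zeta^*(x):=\delta+\sum_{y\text{ child of }x}\psi\big(\zeta(y)\big),\qquad
\zeta(x):=\begin{cases}\zeta^*(x),&|\zeta^*(x)|\le K,\\-K,&\text{otherwise.}\end{cases}
\end{equation}
Let $N\ge1$. A vertex $x$ with $0<|x|<N$ is a \emph{trap} if $\zeta^*(x)>K$. The root is a trap if $\zeta^*(o)>0$. The set of traps is denoted by $A$.
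\end{definition}

The labels in $\T_x$ depend only on $\T_x$ and $N-|x|$. We will see in Lemma~\ref{super} that the walk cannot linger without meeting a trap. First we show that traps are rare.

\begin{proposition}\label{tail}
Let $0<\gamma'<\gamma$. There exist $K\ge1$ and $c_1,\delta_0>0$ such that for all $\delta\in\,]0,\delta_0]$ and $N\in\N$,
\begin{align}
G^*[\zeta^*(o)>K]&\le e^{-\nu\gamma'/\delta},\label{tail1}\\
G^*[\zeta^*(o)>0,\ |\T|=\infty]&\le e^{-\gamma'/\delta},\label{tail2}\\
G^*[\zeta(o)=-K]&\ge c_1.\label{tail3}
\end{align}
\end{proposition}

\begin{proof}
We bound an exponential moment of a function of the label by induction on $N$.

\emph{Step 1: Constants.} Choose $\eta\in\,]0,1[$ and $K\ge1$ such that $\phi:=(1-\eta)\Theta$ satisfies $\Gamma:=\int_0^K\phi\ge\gamma'$. Let $\theta_0:=\max\phi<\theta_c$. Fix $\theta_1\in\,]\theta_0,\theta_c[$ and put $h_1:=h(\theta_1)<1$. Since $\Lambda$ is strictly increasing, \eqref{HJ} gives
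\begin{equation}\label{kappa0}
\kappa_0:=\max_{|z|\le K}\exp\big\{\Lambda(\phi(z))+\phi(z)z^2\big\}<1 .
\end{equation}
Let $\kappa:=(1+\kappa_0)/2$ and $C_1:=\frac12e^{\theta_1(1+2K^2)}f''\big(\frac{1+h_1}2\big)<\infty$. Using \eqref{laplace}, we choose $m_0\in\N$, then $y_0\in\,]0,1]$, and then $B,M\in\N$ such that
\begin{gather}
e^{\theta_1K^2}\sum_{m>m_0}w_me^{\theta_1m}\le\frac{1-\kappa_0}4,\qquad
e^{\theta_1K^2}y_0\le\frac{1-h_1}2,\qquad C_1y_0\le\frac{1-\kappa}3,\label{const1}\\
\E^*\big[e^{\theta_1|\T|};B<|\T|<\infty\big]\le\frac{1-\kappa}3\,y_0,\qquad e^{-MK}\le\frac{1-\kappa}3\,y_0.\label{const2}
\end{gather}
Below, $\delta$ is small depending on these constants, but not on $N$. In particular, we require $(\theta_0+M\delta)(1+\delta)\le\theta_1$.

\emph{Step 2: Potentials.} Call a vertex $x$ with $|x|\le N$ \emph{closed} if no vertex of $\T_x$ has the label $-K$, and \emph{open} otherwise. If $x$ is closed, then $\T_x$ does not reach generation $N$, and $\zeta(x)>0$ by \eqref{recursion}. If $p_0=0$, there are almost surely no closed vertices.

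For an interval $I$, let $V_I(z):=\int_{I\cap\,]-\infty,z]}\phi$. Define
\[
\Vc:=V_{[0,K]},\qquad \Vo:=\begin{cases}V_{[-K,0]},&p_0>0,\\V_{[-K,K]},&p_0=0.\end{cases}
\]
These functions are non-negative, non-decreasing and Lipschitz with constant $\theta_0$. We claim that
\begin{equation}\label{subadd}
\begin{aligned}
\Vo(z+z')&\le\Vo(z)+\Vo(z')&&\text{for }z,z'\in\R,\\
\Vc(z+z')&\le\Vc(z)+\Vc(z')&&\text{for }z\in\R,\ z'\ge0,\\
\Vo(z+z')&\le\Vo(z)+\Vc(z')&&\text{for }z\in\R,\ z'\ge0,\text{ if }p_0>0.
\end{aligned}
\end{equation}
The first line follows from monotonicity if $z\le0$ or $z'\le0$. Otherwise its right-hand side is at least $2\Gamma\ge\sup\Vo$. In the other two lines, the increment from $z$ to $z+z'$ is the integral of $\phi$ over an interval of length at most $\min\{z',K\}$ on one side of the origin. As $\phi$ is even and decreasing on $[0,\infty[$, this is at most $\Vc(z')$.

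Let $V_x$ be $\Vc$ if $x$ is closed and $\Vo$ if $x$ is open. For $N\ge1$, let $V^*$ be $\Vc$ if all children of the root are closed, and $\Vo$ otherwise. We set
\[
U(x):=\delta^{-1}V_x(\zeta(x))+M\zeta(x),\qquad U^*:=\delta^{-1}V^*(\zeta^*(o))+M\zeta^*(o).
\]
If $\zeta(o)>-K$, then $U(o)=U^*$. Otherwise $U(o)=-MK$.

Call $x$ \emph{small} if $|\T_x|\le B$ and $\T_x$ does not reach generation $N$. Call it \emph{large} otherwise. Induction on $|\T_x|$ shows that a small vertex has $\zeta^*(x)=\zeta(x)=\delta|\T_x|+O(\delta^3)$, with an error constant depending only on $B$. Hence, for small $\delta$, every small vertex is closed and satisfies
\begin{equation}\label{small}
0<\psi(\zeta(x))\le(1+\delta)\,\delta\,|\T_x|.
\end{equation}

\emph{Step 3: Induction.} Let
\[
Y_N:=\E^*\big[e^{U(o)};o\text{ large}\big],\qquad Y_N^*:=\E^*\big[e^{U^*};o\text{ large}\big].
\]
We show that $Y_N\le y_0$ for $N\in\N_0$ and $Y_N^*\le y_0$ for $N\in\N$. We have $Y_0=e^{-MK}\le y_0$. Let $N\ge1$ and assume $Y_{N-1}\le y_0$.

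Let $x_1,\dots,x_j$ be the large children of the root, and let $m$ be $1$ plus the total size of the subtrees of its small children. By \eqref{recursion} and \eqref{small},
\[
\zeta^*(o)=\sum_{i=1}^j\zeta(x_i)+b,\qquad0<b\le(1+\delta)\,\delta\Big(m+\sum_{i=1}^j\zeta(x_i)^2\Big).
\]
Small children are closed, so \eqref{subadd} gives $V^*(\sum_i\zeta(x_i))\le\sum_iV_{x_i}(\zeta(x_i))$. For $j=0$, both sides vanish. The Lipschitz bound now yields
\begin{equation}\label{crude}
U^*\le\theta_1m+\sum_{i=1}^j\big(U(x_i)+\theta_1K^2\big).
\end{equation}
We split $Y_N^*$ according to the value of $j$.

If $j=0$ and the root is large, then $|\T|=m>B$. By \eqref{crude} and \eqref{const2}, this case contributes at most $(1-\kappa)y_0/3$.

Put $\widetilde Y:=e^{\theta_1K^2}Y_{N-1}\le(1-h_1)/2$. By \eqref{crude} and the independence of the children's subtrees, the case $j\ge2$ contributes at most
\[
e^{\theta_1}\sum_kp_k\sum_{j\ge2}\binom kj\widetilde Y^jh_1^{k-j}
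=e^{\theta_1}\big(f(h_1+\widetilde Y)-f(h_1)-f'(h_1)\widetilde Y\big)\le C_1y_0^2\le\frac{1-\kappa}3\,y_0.
\]

If $j=1$, then $V^*=V_{x_1}$. Write $z:=\zeta(x_1)$. For $m\le m_0$, uniform continuity of $\phi$ gives the finer bound
\[
U^*-U(x_1)\le\frac1\delta\int_z^{z+b}\phi+Mb\le\phi(z)(m+z^2)+o(1)\qquad\text{as }\delta\downarrow0,
\]
uniformly in $|z|\le K$. For $m>m_0$, we use \eqref{crude}. We now sum over the number of children, the position of the large child and the subtrees of the small children. By \eqref{wm}, the total weight of a given value $m$ is at most $w_m$. Thus the case $j=1$ contributes at most
\[
Y_{N-1}\bigg(e^{o(1)}\max_{|z|\le K}\sum_{m\le m_0}w_me^{\phi(z)(m+z^2)}+e^{\theta_1K^2}\sum_{m>m_0}w_me^{\theta_1m}\bigg)\le\kappa y_0
\]
for small $\delta$, by \eqref{laplace}, \eqref{kappa0} and \eqref{const1}.

Altogether, $Y_N^*\le y_0-(1-\kappa)y_0/3$, and so $Y_N\le Y_N^*+e^{-MK}\le y_0$.

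\emph{Step 4: Conclusion.} If $\zeta^*(o)>K$, the root is large and $U^*\ge\nu\Gamma/\delta$. If $\zeta^*(o)>0$ and $\T$ is infinite, the root is large and has an open child, so $U^*\ge\Gamma/\delta$. Markov's inequality and $Y^*_N\le1$ give \eqref{tail1} and \eqref{tail2}.

In the same way, $Y_N\le1$ implies for small $\delta$ and all $N\in\N_0$ that
\[
G^*\big[\zeta(o)>-\tfrac34K,\ |\T|=\infty\big]\le\exp\big\{MK-\delta^{-1}\Vo(-\tfrac34K)\big\}\le\frac{1-q}2 .
\]
Hence $G^*[\zeta(o)\le-\frac34K]\ge(1-q)/2$. Pick $k\ge2$ with $p_k>0$. If the root has $k$ children, all with labels at most $-\frac34K$, then $\zeta^*(o)<-K$ for small $\delta$. This proves \eqref{tail3} with $c_1:=p_k((1-q)/2)^k$.
\end{proof}

The second kind of bad tree contains a long path which the walk can traverse easily. We write $\tau_S:=\inf\{s\in\N_0:X_s\in S\}$, $\tau_x:=\tau_{\{x\}}$ and $\sigma_N:=\inf\{s\in\N_0:|X_s|=N\}$. Let $\T^+$ be the tree $\T$ with an additional vertex $o^+$, attached as the parent of $o$. For $x\in\T$, let $\alpha(x)$ be the probability that the walk on $\T^+$ started at $x$ never visits the parent of $x$. It depends only on $\T_x$. We have
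\begin{equation}\label{transient}
G^*[\alpha(o)=0]=q.
\end{equation}
Indeed, $\alpha(o)=0$ if and only if $\alpha$ vanishes at all children of $o$, so this probability is a fixed point of $f$. It is less than $1$ because a supercritical tree with finite mean is almost surely transient on non-extinction \cite{Lyons}. For $\lambda=\infty$, apply this to the subtree in which every vertex keeps only a bounded number of children.

For a line of descent $o=x_0,x_1,\dots,x_N=x$, let $\xi_i$ be the sum of $\alpha(y)$ over the children $y\ne x_{i+1}$ of $x_i$. We define
\[
H_N=H_N(\T):=\max_{|x|=N}\ \prod_{i=0}^{N-1}\frac1{1+\xi_i},\qquad\max\emptyset:=0.
\]
The next lemma is in the spirit of \cite{GK} and \cite[Sect.~2]{Ros}, but needs no moments.

\begin{lemma}\label{far}
For $|x|=N$, both $P_o^{\T^+}[\tau_x<\infty]$ and $P_x^{\T^+}[\tau_{o^+}<\infty]$ are at most $H_N$. There is $c_2>0$ such that $\E^*[H_N]\le e^{-c_2N}$ for all $N\in\N_0$.
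\end{lemma}

\begin{proof}
At each visit to $x_i$, the walk crosses a prescribed edge of the path with probability $1/\deg(x_i)$. With probability $\xi_i/\deg(x_i)$, it disappears for good into a side subtree. So it ever crosses that edge with probability at most $1/(1+\xi_i)$. The strong Markov property gives the first claim.

Let $\alpha_1,\alpha_2,\dots$ be independent copies of $\alpha(o)$ under $G^*$. For $s\ge1$, bounding the maximum by a sum and using the branching property gives
\[
\E^*[H_N^s]\le a_s^N,\qquad a_s:=\sum_{k\in\N}kp_k\,\E^*\big[(1+\alpha_1+\dots+\alpha_{k-1})^{-s}\big].
\]
Choose $\varepsilon\in\,]0,1]$ with $r:=G^*[\alpha(o)\ge\varepsilon]>0$. A binomial variable $Z$ with parameters $k-1$ and $r$ satisfies $\E^*[1/(1+Z)]\le1/(kr)$. Therefore $a_1\le1/(\varepsilon r)<\infty$. By dominated convergence and \eqref{transient}, $a_s\to f'(q)<1$ as $s\to\infty$. Fix $s$ with $a_s<1$ and apply Jensen's inequality.
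\end{proof}

\section{Estimates for the random walk killed at the traps}

Let $\mathbf P$ be the Markov operator of the walk. On the one-vertex tree we let the walk stand still; its root is a trap. The labels produce a supersolution away from the traps.

\begin{lemma}\label{super}
Let $K\ge1$ and $\eta\in\,]0,1[$. Let $\delta>0$ be small enough, depending only on $K$ and $\eta$, and put $\varepsilon:=(1-\eta)\delta^2/2$. For every tree and every $N\in\N$, there is a function $g$ on $\{x:|x|\le N\}$ with $|\ln g|\le2K\delta N$ and
\begin{equation}\label{supersol}
\mathbf Pg(x)\le(1-\varepsilon)g(x)\qquad\text{whenever }|x|<N\text{ and }x\notin A.
\end{equation}
Consequently, for $|x|\le N$ and $s\in\N_0$,
\begin{equation}\label{survive}
P_x[\tau_A\wedge\sigma_N\ge s]\le e^{4K\delta N}e^{-\varepsilon s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r(z):=1-\varepsilon+\delta\psi(z)$. For $|z|\le K$ and small $\delta$, we have $|\ln r(z)|\le2K\delta$ and
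\[
r(z)\,(1-\varepsilon+\delta^2-\delta z)=1+\eta\delta^2+O(\delta^3)\ge1 .
\]
Define $g(o):=1$ and $g(y):=r(\zeta(y))g(x)$ if $y$ is a child of $x$. Let $x\notin A$ with $|x|<N$ have $k$ children. By \eqref{recursion},
\[
\sum_{y\text{ child of }x}\frac{g(y)}{g(x)}=k(1-\varepsilon)+\delta\zeta^*(x)-\delta^2.
\]
For $x=o$ we have $\zeta^*(o)\le0$, and \eqref{supersol} follows. For $x\neq o$ we have $\zeta(x)\ge\zeta^*(x)$. The parent of $x$ then adds the term $1/r(\zeta(x))\le1-\varepsilon+\delta^2-\delta\zeta^*(x)$. The total is at most $(k+1)(1-\varepsilon)$, which is \eqref{supersol}.

By iteration, the $P_x$-expectation of $g(X_s)\one\{\tau_A\wedge\sigma_N\ge s\}$ is at most $(1-\varepsilon)^sg(x)$. This gives \eqref{survive}.
\end{proof}

Averaging over the subtree at the place where the walk first meets a bad region is an idea that also drives \cite{HMT}. We need a form of it which retains the decay in \eqref{survive} as a separate factor. This is possible because traps carry a label that is common in any case.

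\begin{lemma}\label{hit}
Let $\gamma',K,c_1$ be as in Proposition~\ref{tail} and $\eta,\varepsilon$ as in Lemma~\ref{super}. For all small $\delta$ and all $N,s\in\N$,
\[
\E^*\big[P_o[\tau_A=s<\sigma_N]\big]\le c_1^{-1}e^{-\nu\gamma'/\delta}\,e^{4K\delta N}e^{-\varepsilon s}.
\]
\end{lemma}

\begin{proof}
For a word $x$ with $0<|x|<N$, let
\[
W_x:=\one\{x\in\T,\ \zeta(x)=-K\}\;P_o[\tau_x=s\le\tau_A\wedge\sigma_N].
\]
Before $\tau_x$, the walk stays outside $\T_x$. Whether a vertex outside $\T_x$ is a trap depends on $\T_x$ only through $\zeta(x)$. Hence $W_x$ is the product of $\one\{x\in\T,\ \zeta(x)=-K\}$ and a function of the tree from which the strict descendants of $x$ have been removed. Given this pruned tree and $x\in\T$, the subtree $\T_x$ has law $G^*$. Since $x\in A$ implies $\zeta(x)=-K$, the bounds \eqref{tail1} and \eqref{tail3} yield
\[
\E^*[W_x;x\in A]\le c_1^{-1}e^{-\nu\gamma'/\delta}\,\E^*[W_x].
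\]
We sum over $x$. The left-hand sides add up to the expectation in the lemma. On the right, $\sum_xW_x\le P_o[\tau_A\wedge\sigma_N\ge s]$, and \eqref{survive} applies.
\end{proof}

Combining several values of $\delta$ now bounds the probability that the walk stays near the root.

\begin{proposition}\label{confine}
Let $N_n:=\lceil\sqrt n\,\rceil$. Then
\begin{align}
\limsup_{n\to\infty}n^{-1/3}\ln\E\big[P_o[\sigma_{N_n}>n]\big]&\le-\tfrac32\gamma^{2/3},\label{conf1}\\
\limsup_{n\to\infty}n^{-1/3}\ln P_o[\sigma_{N_n}>n]&\le-\tfrac32(\nu\gamma)^{2/3}\qquad G\text{-almost surely}.\label{conf2}
\end{align}
\end{proposition}

\begin{proof}
Fix $0<\gamma'<\gamma$, the corresponding $K$, and $\eta\in\,]0,1[$. Let $N:=N_n$ and $J:=\lceil\eta^{-2}\rceil$. For $0\le j\le J$, put
\[
\delta_j:=j\eta\,n^{-1/3},\qquad\varepsilon_j:=(1-\eta)\delta_j^2/2.
\]
Let $A_j$ be the set of traps for $\delta=\delta_j$ if $j\ge1$, and let $A_0:=\emptyset$. For large $n$, the preceding results apply to $\delta_1,\dots,\delta_J$. The bound \eqref{survive} is trivial for $j=0$. Note that $\Xi:=e^{4K\delta_JN}=\exp\{O(n^{1/6})\}$.

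Either $\tau_{A_J}>n$, or there is $j\in\{1,\dots,J\}$ with $\tau_{A_j}\le n<\tau_{A_{j-1}}$. In the second case we use the Markov property at $\tau_{A_j}$, followed by \eqref{survive} for $A_{j-1}$. This gives
\begin{equation}\label{split}
P_o[\sigma_N>n]\le\Xi\,e^{-\varepsilon_Jn}+\Xi\sum_{j=1}^Je^{-\varepsilon_{j-1}n}\big(\one\{o\in A_j\}+S_j\big),
\end{equation}
where $S_j:=\sum_{s=1}^ne^{\varepsilon_{j-1}s}P_o[\tau_{A_j}=s<\sigma_N]$. By \eqref{tail2} and Lemma~\ref{hit},
\begin{equation}\label{twobounds}
G[o\in A_j]\le\frac{e^{-\gamma'/\delta_j}}{1-q},\qquad\E[S_j]\le\frac{n\,\Xi}{c_1(1-q)}\,e^{-\nu\gamma'/\delta_j}.
\end{equation}
For $a>0$, define
\[
\beta_\eta(a):=\min\bigg\{\frac{1-\eta}2(J\eta)^2,\ \min_{1\le j\le J}\Big(\frac a{j\eta}+\frac{1-\eta}2(j-1)^2\eta^2\Big)\bigg\}.
\]
Taking expectations in \eqref{split} bounds the left-hand side of \eqref{conf1} by $-\beta_\eta(\gamma')$.

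By \eqref{twobounds} and the Borel--Cantelli lemma, the following holds $G$-almost surely for all large $n$ and all $j$: we have $o\notin A_j$ and $S_j\le n^2\,\E[S_j]$. So the left-hand side of \eqref{conf2} is at most $-\beta_\eta(\nu\gamma')$.

Finally, $\beta_\eta(a)\to\min_{y>0}(a/y+y^2/2)=\frac32a^{2/3}$ as $\eta\downarrow0$. Letting $\gamma'\uparrow\gamma$ along a sequence completes the proof.
\end{proof}

\section{Wells and how to reach them}

We turn to the regions that produce the lower bounds.

\begin{definition}
A finite connected vertex set $S$ of an infinite tree is a \emph{well} if exactly one edge leaves $S$, or if $S$ is a path of vertices of degree $2$. We write $\rho(S)$ for the largest eigenvalue of the restriction of $\mathbf P$ to $S$.
\end{definition}

\begin{lemma}\label{well}
If $S$ is a well, $v\in S$ and $t\in\N$, then
\[
P_o[X_{2t}=o]\ge\frac{\rho(S)^{2t}}{2|S|^3}\,P_o[\tau_v\le t]^2 .
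\]
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be an eigenfunction for $\rho:=\rho(S)\le1$, extended by zero and normalised so that $\max\chi=\chi(x)=1$. Then $\mathbf P\chi\le\chi$ on $S$, whence $\chi(v)\ge P_v[\tau_x<\tau_{S^c}]$. This probability is at least $1/|S|$ by the gambler's ruin formula. For a path, this is immediate. If there is only one exit, observe the walk on the geodesic from $x$ to that exit.

Since $\mathbf P\chi\ge\rho\chi$ everywhere, the Markov property at $\tau_v$ gives
\[
\mathbf P^t\chi(o)\ge P_o[\tau_v\le t]\,\rho^t/|S|.
\]
On the other hand, the Cauchy--Schwarz inequality and reversibility give
\[
\big(\mathbf P^t\chi(o)\big)^2\le\sum_y\frac{P_o[X_t=y]^2}{\deg(y)}\sum_{y\in S}\deg(y)\le\frac{P_o[X_{2t}=o]}{\deg(o)}\;2|S|.\qedhere
\]
\end{proof}

The optimal well is a path whose $i$-th vertex carries a mass $m_i$. The next lemma selects these masses.

\begin{lemma}\label{string}
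Let $\eta\in\,]0,1[$. There is $C_2>0$ such that, for all small $\delta$, there exist $L\in\N$, real numbers $u_0=1,u_1,\dots,u_L=0$ and a set $\mathcal M\subseteq\N^L$ with
\begin{equation}\label{weight}
\sum_{(m_0,\dots,m_{L-1})\in\mathcal M}\ \prod_{i=0}^{L-1}w_{m_i}\ge e^{-(\gamma+\eta)/\delta},
\end{equation}
such that every element of $\mathcal M$ satisfies
\begin{equation}\label{rayleigh}
1+\sum_{i=0}^{L-1}m_i\le\frac{C_2}\delta,\qquad
\sum_{i=0}^{L-1}(u_{i+1}-u_i)^2\le\frac{(1+\eta)\delta^2}2\Big(2\sum_{i=0}^{L-1}m_iu_i^2-1\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $z_1>0$ with $\theta_cz_1^3\le\eta/2$. For $z\ge0$, let $\phi(z):=\Theta(\max\{z,z_1\})$ and $\mu(z):=\Lambda'(\phi(z))$. The function $\mu$ is continuous, bounded and at least $1$. The solution of
\[
z'=z^2+\mu(z),\qquad z(0)=0,
\]
explodes at the finite time $\ell:=\int_0^\infty(z^2+\mu(z))^{-1}\dd z$. The function $\theta(s):=\phi(z(s))$ extends continuously to $[0,\ell]$ and stays below $\theta_c$.

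Let $u(s):=\exp(-\int_0^sz)$. It solves the linear equation $u''=-\Lambda'(\theta)u$, so it extends to a $C^2$-function on $[0,\ell]$. We have $u(0)=1$ and $u'(0)=0$. Also $u(\ell)=0$, because $u'=-zu$ stays bounded. Integration by parts gives
\begin{equation}\label{parts}
\int_0^\ell(u')^2\dd s=\int_0^\ell\Lambda'(\theta)u^2\dd s>0.
\end{equation}
By \eqref{HJ}, $-\Lambda(\phi(z))=\phi(z)\max\{z,z_1\}^2$. Changing variables from $s$ to $z$, we find
\begin{equation}\label{cost}
\int_0^\ell\big(\theta\Lambda'(\theta)-\Lambda(\theta)\big)\dd s
=\int_0^\infty\phi(z)\,\frac{\mu(z)+\max\{z,z_1\}^2}{\mu(z)+z^2}\dd z\le\gamma+\theta_cz_1^3\le\gamma+\frac\eta2.
\end{equation}

Put $L:=\lceil\ell/\delta\rceil$, $s_i:=i\ell/L$ and $u_i:=u(s_i)$. Let $m_0,\dots,m_{L-1}$ be independent, where $m_i$ takes the value $m$ with probability $w_m\exp\{\theta(s_i)m-\Lambda(\theta(s_i))\}$. Then $m_i$ has mean $\Lambda'(\theta(s_i))$ and uniformly bounded variance. Thus, for every continuous function $F$,
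\[
\delta\sum_iF(s_i)m_i\longrightarrow\int_0^\ell F\,\Lambda'(\theta)\dd s\qquad\text{in probability as }\delta\downarrow0.
\]
Moreover, $\delta^{-1}\sum_i(u_{i+1}-u_i)^2\to\int_0^\ell(u')^2\dd s$. Let $C_2:=1+\int_0^\ell\Lambda'(\theta)\dd s$, and let $\mathcal M$ be the set on which \eqref{rayleigh} holds and
\[
\sum_i\big(\theta(s_i)m_i-\Lambda(\theta(s_i))\big)\le(\gamma+\tfrac34\eta)/\delta .
\]
Taking $F=1$, $F=u^2$ and $F=\theta$, we see from \eqref{parts} and \eqref{cost} that the probability of $\mathcal M$ tends to $1$. Undoing the exponential tilt gives \eqref{weight}.
\end{proof}

Given $\eta$, we may assume $C_2\ge4$. We call a well $S$ \emph{$\delta$-deep} if
\[
|S|\le C_2/\delta\qquad\text{and}\qquad\rho(S)\ge1-(1+\eta)\delta^2/2.
\]

\begin{lemma}\label{deep}
Let $\eta\in\,]0,1[$. For all small $\delta$, the following holds.
\begin{enumerate}[\upshape(i)]
\item With $G$-probability at least $e^{-(\gamma+\eta)/\delta}$, the root lies in a $\delta$-deep well.
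\item There is an event $\mathcal W_\delta$ with $G^*[\mathcal W_\delta]\ge e^{-(\nu\gamma+2\eta)/\delta}$ such that, in an infinite tree, every vertex $x\ne o$ with $\T_x\in\mathcal W_\delta$ lies in a $\delta$-deep well.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{spine} with masses $(m_0,\dots,m_{L-1})$ is a line of descent $o=v_0,\dots,v_L$ whose blocks $\T_{v_i}\setminus\T_{v_{i+1}}$ have $m_i$ vertices. By \eqref{wm}, the $G^*$-expected number of such spines with $\T_{v_L}$ in a given event $\mathcal B$ is $G^*[\mathcal B]\prod_iw_{m_i}$. We also use the Rayleigh--Ritz bound
\begin{equation}\label{RR}
1-\rho(S)\le\frac{\sum_{\text{edges }\{x,y\}}(\chi(x)-\chi(y))^2}{\sum_x\deg(x)\chi(x)^2}
\end{equation}
for functions $\chi\neq0$ supported in $S$.

(i) A tree has at most one spine of length $L$ with $\T_{v_L}$ infinite. By \eqref{weight}, such a spine with masses in $\mathcal M$ exists with $G$-probability at least $e^{-(\gamma+\eta)/\delta}$. Then $S:=\T\setminus\T_{v_L}$ is a well. The degrees in block $i$ add up to $2m_i$ for $i\ge1$, and to $2m_0-1$ for $i=0$. Take $\chi=u_i$ on block $i$. By \eqref{RR} and \eqref{rayleigh}, $S$ is $\delta$-deep.

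(ii) Let $p_0>0$. Let $\mathcal W_\delta$ be the event that there is a spine for which $v_L$ is a leaf and the masses, read in reverse order, belong to $\mathcal M$. Such a tree has at most $C_2/\delta$ vertices, and hence at most that many spines of length $L$. Therefore $G^*[\mathcal W_\delta]\ge p_0(\delta/C_2)e^{-(\gamma+\eta)/\delta}$. If $x\neq o$ and $\T_x\in\mathcal W_\delta$, then $S:=\T_x$ is a well. Take $\chi=u_{L-1-i}$ on block $i$ and $\chi=u_0$ at $v_L$. Again, \eqref{RR} and \eqref{rayleigh} show that $S$ is $\delta$-deep.

Let $p_0=0$, so that $\gamma=\frac\pi2\ln(1/p_1)$. Put $L':=\lceil\pi/\delta\rceil$. Let $\mathcal W_\delta$ be the event that each of the generations $0,\dots,L'-1$ consists of a single vertex with a single child. Its probability is $p_1^{L'}\ge p_1e^{-2\gamma/\delta}$. The resulting path has $\rho(S)=\cos(\pi/(L'+1))\ge1-\delta^2/2$.
\end{proof}

In a fixed tree, the walk has to find a well. The next lemma says that it can reach a single subtree of a rare type with a probability that is essentially no smaller than the probability of that type. The counting behind it is modelled on the dimension theory of harmonic measure \cite{LPP}. We give a direct argument which covers $\lambda=\infty$.

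\begin{lemma}\label{reach}
Let $0<a<a'$, and let $\mathcal B_t$ be events with $G^*[\mathcal B_t]\ge\exp(-at^{1/3})$ for all large $t\in\N$. For $G$-almost every $\T$ and all large $t$, there is a vertex $x\ne o$ with
\[
\T_x\in\mathcal B_t\qquad\text{and}\qquad P_o[\tau_x\le t]\ge\exp(-a't^{1/3}).
\]
\end{lemma}

\begin{proof}
Choose $\beta\in\,]0,1[$ and $a''<a'$ with $\beta a''>a$. For $k,n_0\in\N$ and $|x|=k$, let
\[
\omega_{k,n_0}(x):=P_o^{\T^+}\big[\sigma_k\le n_0,\ \sigma_k<\tau_{o^+},\ X_{\sigma_k}=x\big],
\]
and let $\omega_k(x)$ be its increasing limit as $n_0\to\infty$. These numbers depend only on the generations up to $k$. They satisfy $\alpha(o)\le\sum_x\omega_k(x)\le1$ and $\omega_k(x)\le H_k$.

Let $\bar\alpha:=\E^*[\alpha(o)]>0$, and choose $b_0\in\,]0,1[$ with $b_0^{1-\beta}/(1-\beta)<\bar\alpha/2$. By Lemma~\ref{far}, we can fix $k$ with $G^*[H_k>b_0]\le\bar\alpha/2$. Then
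\[
\frac{\bar\alpha}2\le\E^*\Big[\sum_{|x|=k}\omega_k(x)\one\{\omega_k(x)\le b_0\}\Big]
\le\int_0^{b_0}\E^*\big[|\{x:\omega_k(x)>b\}|\big]\dd b .
\]
So the last integrand exceeds $b^{-\beta}$ for some $b\in\,]0,b_0[$. By monotone convergence, there is $n_0$ with
\begin{equation}\label{mean}
\E^*\big[|\{x:\omega_{k,n_0}(x)>b\}|\big]>b^{-\beta}>1 .
\end{equation}

Call $x$ a \emph{successor} of $v$ if it lies $k$ generations below $v$ and $\omega_{k,n_0}(x)>b$, computed in the tree $\T_v$. Let $\mathcal Z_n(v)$ be the set of vertices reached from $v$ by passing $n$ times to a successor. The strong Markov property gives
\begin{equation}\label{travel}
P_v[\tau_x\le nn_0]\ge b^n\qquad\text{for }x\in\mathcal Z_n(v).
\end{equation}
This also holds for $v=o$, since removing $o^+$ only increases the probabilities of the paths involved.

The sizes $|\mathcal Z_n(v)|$ form a Galton--Watson process with at most $1/b$ offspring and with the mean in \eqref{mean}. Call $v$ \emph{good} if $|\mathcal Z_n(v)|\ge b^{-\beta n}$ for all large $n$. The process divided by its mean is an $L^2$-bounded martingale, so the root is good with positive probability. The $G^*$-probability $r<1$ that there is no good vertex satisfies $r\le f(r)$, whence $r\le q$. Finite trees have no good vertex. Thus $G$-almost every tree has one.

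Let $n_t:=\lceil a''t^{1/3}/\ln(1/b)\rceil$ and fix a word $v$. Given the generations of $\T$ up to $|v|+kn_t$, the subtrees of the vertices in $\mathcal Z_{n_t}(v)$ are independent with law $G^*$. Consider the event that $|\mathcal Z_{n_t}(v)|\ge b^{-\beta n_t}$, but none of these subtrees lies in $\mathcal B_t$. For large $t$, its probability is at most $\exp(-e^{(\beta a''-a)t^{1/3}})$, which is summable. So, almost surely, for every good $v$ and all large $t$, there is $x\in\mathcal Z_{n_t}(v)$ with $\T_x\in\mathcal B_t$. For large $t$ we have $|v|+n_tn_0\le t$, and \eqref{travel} yields
\[
P_o[\tau_x\le t]\ge P_o[X_{|v|}=v]\;b\,\exp(-a''t^{1/3})\ge\exp(-a't^{1/3}).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{annealed} and \ref{quenched} and of Corollary~\ref{lifshits}}\label{sec:proofs}

We first dispose of paths that travel far and come back. For $N\in\N$, let $\bar H_N$ be the arithmetic mean of $H_{N-1}(\T_y)$ over the children $y$ of the root. By Lemma~\ref{far}, an excursion from the root reaches generation $N$ and then returns with probability at most $\bar H_N$. At most $t$ excursions are completed by time $2t$. Hence
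\begin{equation}\label{return}
P_o[X_{2t}=o,\ \sigma_N\le2t]\le t\bar H_N,\qquad\E[\bar H_N]\le\frac{e^{-c_2(N-1)}}{1-q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{annealed}]
With $N:=N_{2t}$, we have $R_t\le\E[P_o[\sigma_N>2t]]+t\,\E[\bar H_N]$. By \eqref{return}, the last term decays exponentially in $\sqrt t$. Now \eqref{conf1} gives
\[
\limsup_{t\to\infty}t^{-1/3}\ln R_t\le-\tfrac32\,2^{1/3}\gamma^{2/3}=-3(\gamma/2)^{2/3}.
\]
Conversely, Lemma~\ref{deep}(i) and Lemma~\ref{well} with $v=o$ show that
\[
R_t\ge\frac{\delta^3}{2C_2^3}\,e^{-(\gamma+\eta)/\delta}\Big(1-\frac{(1+\eta)\delta^2}2\Big)^{2t}
\]
for small $\delta$. Choose $\delta:=(\gamma/(2t))^{1/3}$, so that $\gamma/\delta+\delta^2t=3(\gamma/2)^{2/3}t^{1/3}$. Let $t\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quenched}]
Let $N:=N_t$. Reversibility of the walk killed in generation $N$ gives
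\[
P_o[X_{2t}=o,\ \sigma_N>2t]=\sum_x\frac{\deg(o)}{\deg(x)}\,P_o[X_t=x,\ \sigma_N>t]^2\le\deg(o)\,P_o[\sigma_N>t]^2 .
\]
By \eqref{return} and the Borel--Cantelli lemma, almost surely $\bar H_N\le e^{-c_2N/2}$ for all large $N$. The upper bound therefore follows from \eqref{return} and \eqref{conf2}.

For the lower bound, let $y:=(\nu\gamma)^{1/3}$ and $\delta:=yt^{-1/3}$. We apply Lemma~\ref{reach} to the events $\mathcal W_\delta$ of Lemma~\ref{deep}(ii), with $a:=(\nu\gamma+2\eta)/y$ and $a':=(\nu\gamma+3\eta)/y$. Almost surely, for all large $t$, it provides a vertex $x$ in a $\delta$-deep well with $P_o[\tau_x\le t]\ge\exp(-a't^{1/3})$. By Lemma~\ref{well},
\[
\liminf_{t\to\infty}t^{-1/3}\ln P_o[X_{2t}=o]\ge-\frac{2(\nu\gamma+3\eta)}y-(1+\eta)y^2 .
\]
The right-hand side tends to $-3(\nu\gamma)^{2/3}$ as $\eta\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lifshits}]
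Let $D$ be the operator of multiplication by the degree, and let $\mathcal L:=D^{1/2}(1-\mathbf P)D^{-1/2}$ be the normalised Laplacian on $\ell^2(\T)$. We write $\|u\|_D:=\|D^{1/2}u\|$ and $\mathcal E(u):=\sum_{\text{edges }\{x,y\}}|u(x)-u(y)|^2$.

\emph{Step 1: The normalised Laplacian.} Let $Q_\varepsilon:=\one_{[0,\varepsilon]}(\mathcal L)$ and $\Tr(\cdot):=\E[\langle\one_o,(\cdot)\one_o\rangle]$. Trees are bipartite, so the spectral measure of $\mathcal L$ at $o$ is symmetric about $1$. Hence, for $t\in\N$,
\[
R_t=2\int_{[0,1[}(1-\varepsilon)^{2t}\dd(\Tr Q_\varepsilon).
\]
We use the following case of de Bruijn's Tauberian theorem \cite[Thm.~4.12.9]{BGT}. If a finite measure $\mu$ on $]0,\infty[$ satisfies $\ln\int e^{-ty}\mu(\mathrm dy)\sim-3(\gamma/2)^{2/3}t^{1/3}$ as $t\to\infty$, then $\ln\mu(]0,y])\sim-\gamma y^{-1/2}$ as $y\downarrow0$. By monotonicity, it suffices to check the hypothesis for integer $t$. There is no atom at $\varepsilon=0$, because $R_t\to0$. With $y=-2\ln(1-\varepsilon)$, Theorem~\ref{annealed} gives
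\begin{equation}\label{tauber}
\ln\Tr Q_\varepsilon\sim-\gamma/\sqrt{2\varepsilon}\qquad\text{as }\varepsilon\downarrow0.
\end{equation}

\emph{Step 2: Infinite trees.} Fix an end of $\T$, and let $x'$ be the neighbour of $x$ in the direction of this end. Then $x\mapsto\{x,x'\}$ is a bijection from vertices to edges. So $\|u\|_D$ is the norm of the vector $(u(x),u(x'))_x$. Its distance from $(u(x),u(x))_x$ is $\mathcal E(u)^{1/2}$. Therefore
\begin{equation}\label{compare}
\sqrt2\,\|u\|-\mathcal E(u)^{1/2}\le\|u\|_D\le\sqrt2\,\|u\|+\mathcal E(u)^{1/2}.
\end{equation}
In particular, the form $\mathcal E$ of $\Delta_\T$ has the domain $\{u:\|u\|_D<\infty\}$, and on this domain $\langle D^{1/2}u,\mathcal LD^{1/2}u\rangle=\mathcal E(u)$.

For $0<E<1$, put $\Pi_E:=\one_{[0,E]}(\Delta_\T)$ and $\varepsilon_\pm:=E/(\sqrt2\mp\sqrt E)^2$. By \eqref{compare},
\begin{equation}\label{implications}
\mathcal E(u)\le\varepsilon_-\|u\|_D^2\quad\Longrightarrow\quad\mathcal E(u)\le E\|u\|^2\quad\Longrightarrow\quad\mathcal E(u)\le\varepsilon_+\|u\|_D^2 .
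\end{equation}
The operators $Q_{\varepsilon_+}D^{1/2}\Pi_E$ and $\Pi_ED^{-1/2}Q_{\varepsilon_-}$ are bounded uniformly in $\T$, the first one by \eqref{compare}. By \eqref{implications} and the spectral theorem, they are injective on the ranges of $\Pi_E$ and $Q_{\varepsilon_-}$, respectively.

The Poisson Galton--Watson tree is unimodular, and it remains so when conditioned to be infinite. Hence $\Tr$ is a trace on the von Neumann algebra of bounded equivariant operators \cite[Sect.~5]{AL}. The polar decompositions of the two operators give
\[
\Tr Q_{\varepsilon_-}\le\Tr\Pi_E\le\Tr Q_{\varepsilon_+}.
\]
On an infinite tree, $0$ is not an eigenvalue of $\Delta_\T$. So infinite trees contribute $(1-q)\Tr\Pi_E$ to $\mathcal N_\lambda(]0,E])$ in \eqref{dos}. By \eqref{tauber}, this equals $\exp\{-(\gamma+o(1))/\sqrt E\}$.

\emph{Step 3: Finite trees.} Their contribution is at most the $G^*$-probability that $\T$ is finite and $\Delta_\T$ has an eigenvalue in $]0,E]$. On this event, there is $u\ne0$ with $u(o)=0$ and $\mathcal E(u)\le E\|u\|^2$. For such $u$, \eqref{compare} remains valid: let $x'$ be the parent of $x\neq o$. Thus the restriction of $\mathbf P$ to $\T\setminus\{o\}$ has an eigenvalue at least $1-\varepsilon_+$.

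Fix $\gamma'$ and $K$ as in Proposition~\ref{tail}, and fix $\eta\in\,]0,1[$. Define $\delta$ by $(1-\eta)\delta^2/2=(1+\eta)\varepsilon_+$, and let $E$ be small. If the height of $\T$ is less than $N$, then there must be a trap $x\ne o$. Otherwise \eqref{supersol} would bound the above eigenvalue by $1-(1+\eta)\varepsilon_+$.

By \eqref{tail1}, the expected number of traps $x$ in generation $n\ge1$ for which $\T\setminus\T_x$ is finite is at most $f'(q)^ne^{-\gamma'/\delta}$. Summing over $n$ and letting $N\to\infty$, we see that finite trees contribute at most $e^{-\gamma'/\delta}/(1-f'(q))$. We have $\delta^2\sim E(1+\eta)/(1-\eta)$ as $E\downarrow0$. Since $\gamma'<\gamma$ and $\eta$ are arbitrary, this contribution is at most $\exp\{-(\gamma+o(1))/\sqrt E\}$.
\end{proof}

\appendix
\section{On the constant $\gamma$}

We collect the elementary facts about generating functions that were used above.

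\begin{lemma}\label{app}
We have $0<\theta_c<\infty$, and \eqref{laplace} holds. The function $\Lambda$ is smooth on $[0,\theta_c[$ with $\Lambda'\ge1$, and it increases from $\ln f'(q)$ to $0$. A function $\Theta$ with the properties stated around \eqref{HJ} exists. The bounds \eqref{gammabounds} hold, with equality if $p_0=0$.
\end{lemma}

\begin{proof}
If $p_0=0$, then $q=0$, $h\equiv0$, $\theta_c=\ln(1/p_1)$ and $\Lambda(\theta)=\theta-\theta_c$.

Let $p_0>0$. On $[0,1[$, the function $f(s)-sf'(s)$ decreases strictly from $p_0$ to $1-\lambda<0$, so it has a unique zero $s_c$. Hence $s/f(s)$ increases on $[0,s_c]$ and decreases on $[s_c,1]$. It equals $1$ at $q$ and at $1$. Thus $q<s_c<1$ and $1<e^{\theta_c}=s_c/f(s_c)<\infty$. Moreover, $h(\theta)$ is the unique $s\in[q,s_c[$ with $s/f(s)=e^\theta$. As $\theta\uparrow\theta_c$, we get $h\uparrow s_c$ and $e^\Lambda=hf'(h)/f(h)\to1$.

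In both cases, the expectation of $e^{\theta|\T|}$ over trees of height less than $n$ is the $n$-th iterate of $s\mapsto e^\theta f(s)$ at $0$. These iterates increase to the smallest fixed point $h(\theta)$. This proves the first identity in \eqref{laplace}. The second follows from it and \eqref{wm}. The series converges for all $\theta<\theta_c$, so $\Lambda$ is smooth. Its derivative is the mean of a probability distribution on $\N$, whence $\Lambda'\ge1$.

Consequently, $\theta\mapsto\sqrt{-\Lambda(\theta)/\theta}$ is a continuous decreasing bijection from $]0,\theta_c]$ to $[0,\infty[$. Let $\Theta$ be the even extension of its inverse. The first identity in \eqref{HJ} holds by definition, and the second by Fubini's theorem. Finally, $\Lambda'\ge1$ gives
\[
\theta_c-\theta\le-\Lambda(\theta)\le\ln(1/f'(q))-\theta.
\]
Together with $\int_0^a\sqrt{(a-\theta)/\theta}\dd\theta=\pi a/2$, this yields \eqref{gammabounds}.
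\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} Aldous, D. and Lyons, R. Processes on unimodular random networks. \emph{Electron. J. Probab.} \textbf{12} (2007), 1454--1508.

\bibitem{BGT} Bingham, N. H., Goldie, C. M. and Teugels, J. L. \emph{Regular variation}. Cambridge University Press, Cambridge, 1987.

\bibitem{CP} Chen, D. and Peres, Y. Anchored expansion, percolation and speed. With an appendix by G. Pete. \emph{Ann. Probab.} \textbf{32} (2004), 2978--2995.

\bibitem{DV} Donsker, M. D. and Varadhan, S. R. S. On the number of distinct sites visited by a random walk. \emph{Comm. Pure Appl. Math.} \textbf{32} (1979), 721--747.

\bibitem{Dyson} Dyson, F. J. The dynamics of a disordered linear chain. \emph{Phys. Rev.} \textbf{92} (1953), 1331--1338.

\bibitem{GK} Grimmett, G. and Kesten, H. Random electrical networks on complete graphs II: Proofs. arXiv:math/0107068 (2001).

\bibitem{HMT} Heydenreich, M., M\"uller, P. and Terveer, S. Return probability on Bienaym\'e--Galton--Watson trees and spectral asymptotics of sparse Erd\H{o}s--R\'enyi random graphs. arXiv:2603.00344 (2026).

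\bibitem{JT} Jacobs, D. P. and Trevisan, V. Locating the eigenvalues of trees. \emph{Linear Algebra Appl.} \textbf{434} (2011), 81--88.

\bibitem{KKM} Khorunzhiy, O., Kirsch, W. and M\"uller, P. Lifshitz tails for spectra of Erd\H{o}s--R\'enyi random graphs. \emph{Ann. Appl. Probab.} \textbf{16} (2006), 295--309.

\bibitem{Lyons} Lyons, R. Random walks and percolation on trees. \emph{Ann. Probab.} \textbf{18} (1990), 931--958.

\bibitem{LPP} Lyons, R., Pemantle, R. and Peres, Y. Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems} \textbf{15} (1995), 593--619.

\bibitem{LP} Lyons, R. and Peres, Y. \emph{Probability on trees and networks}. Cambridge University Press, Cambridge, 2016.

\bibitem{MS} M\"uller, P. and Stern, J. On the return probability of the simple random walk on Galton--Watson trees. arXiv:2402.01600 (2024).

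\bibitem{Piau} Piau, D. Th\'eor\`eme central limite fonctionnel pour une marche au hasard en environnement al\'eatoire. \emph{Ann. Probab.} \textbf{26} (1998), 1016--1040.

\bibitem{Ros} Rosenberg, J. Maximal displacement of simple random walk bridge on Galton--Watson trees. arXiv:1904.07375 (2019).

\bibitem{Schmidt} Schmidt, H. Disordered one-dimensional crystals. \emph{Phys. Rev.} \textbf{105} (1957), 425--441.

\bibitem{Virag} Vir\'ag, B. Anchored expansion and random walk. \emph{Geom. Funct. Anal.} \textbf{10} (2000), 1588--1605.

\end{thebibliography}

\end{document}
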